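# The Worst-Case Bias of Within-Cluster Effect Estimators from Logistic Mixed Models with a Misspecified Random Effects Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

Logistic mixed models almost always assume normal cluster effects, and the slope estimate is generally inconsistent when this assumption fails. How large the bias can be for an exposure that varies within clusters has been debated since the early 1990s, mainly through approximations and numerical examples. We derive bounds that hold for every distribution of the cluster effects. When all clusters of size $n$ share the same exposure values, we determine the worst-case asymptotic bias to first order as $n$ grows. It is of order $1/\log n$, although expansions at a fixed regular distribution give order $1/n$. It is directed toward the null, and two-point distributions attain it asymptotically. For a balanced binary exposure with log odds ratio $\theta>0$, it equals $\{1+o(1)\}\sinh(\theta)/\log n$. Bias away from the null is at most of order $1/n$. For small effects and any $n$, the ratio of the fitted to the true slope lies between $2(n-1)/(3n-2)$ and $(n+1)/(n-1)$. When exposure values differ between clusters and cluster-level confounding is unrestricted, the between-within model still recovers the sign of the effect, but its relative bias is unbounded.

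## 1 Introduction

Binary outcomes are often collected within centers, families or repeatedly observed patients. A common analysis is logistic regression with a normal random intercept. The normal distribution is chosen for convenience and is hard to check. In a multicenter study, for example, some centers may almost never record an event while others almost always do.

The consequences of a wrong choice are disputed. Neuhaus, Hauck and Kalbfleisch [1] showed that the slope estimator is generally inconsistent, but found small bias through approximations and examples. Later work supported this finding, especially for exposures that vary within clusters [2, 3]. Other authors reported appreciable bias or loss of efficiency, particularly when the random effects have a large variance or a two-point distribution [4, 5]. Heagerty and Kurland [6] found that the bias can be large when the distribution depends on covariates.

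Exact results cover special cases. These include a null effect [1], matched pairs [7], and mixture models flexible enough to fit the distribution of the cluster totals exactly [8]. For a fixed, regular distribution of the cluster effects, Arellano and Bonhomme [9] showed that the bias is of order $1/n$ as the cluster size $n$ increases. To our knowledge, the worst case over all distributions has not been determined. Numerical studies cannot exclude a distribution with much larger bias than those examined.

In this study, we address that question for a single within-cluster exposure. We (a) bound the relative bias for small effects at every cluster size; (b) find the worst-case bias for large clusters, including its leading constant; and (c) show which conclusions survive when exposure values differ between clusters and are associated with the cluster effects.

## 2 Between- and Within-Cluster Information

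Consider $m$ independent clusters of size $n\ge2$. We omit the cluster index. Subject $j$ has a binary outcome $Y_j$ and an exposure $x_j$, centered within the cluster. Define

$$S=\sum_{j=1}^nY_j,\qquad U=\sum_{j=1}^nx_jY_j .$$

The total $S$ carries the between-cluster information. The contrast $U$, given $S$, carries the within-cluster information. A cluster is *discordant* if $0<S<n$. Other clusters have $U=0$, but they still influence a mixed model through the fitted distribution of the intercepts.

We say that the clusters have a *common design* if they share the same exposure values, up to the order of the subjects. Examples are multicenter trials with equal allocation and center sizes, and longitudinal studies with fixed visit times. After rescaling, we assume

$$\sum_jx_j=0,\qquad \max_j|x_j|\le1,\qquad v=\frac1n\sum_jx_j^2>0. \tag{1}$$

## 3 Methods

Let $\operatorname{expit}(t)=e^t/(1+e^t)$ and

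$$B(a,b)=\sum_j\log(1+e^{a+bx_j}).$$

Given an intercept $a$ and a slope $b$, the outcomes of a cluster have probability $\exp\{Sa+bU-B(a,b)\}$.

### 3.1 Logistic Mixed Model

The mixed model takes the intercept to be $N(\mu,\tau^2)$, with $\tau\ge0$. Its expected log-likelihood is

$$\ell(b,\mu,\tau)=b\,EU+E\log\int e^{Sa-B(a,b)}\,dN(\mu,\tau^2)(a). \tag{2}$$

Replacing $E$ by the average over clusters gives the maximum likelihood estimator $\hat\beta_M$. As $m\to\infty$, the estimates approach the set of maximizers of (2), as is usual under misspecification [10]. We write $\beta_M$ for the slope at a maximizer. The results below hold for every maximizer.

### 3.2 Between-Within Model

When exposure values differ between clusters, the cluster mean of the uncentered exposure is often included as a separate covariate [11, 12]. This replaces $\mu$ in (2) by a linear function of that mean. For binary outcomes, the resulting within-cluster slope can be inconsistent under cluster-level confounding [13, 14]. With a common design, this model reduces to (2).

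### 3.3 Fixed Effect Model

The fixed effect model gives each cluster its own intercept. Let

$$M_b(a)=\partial_aB(a,b)=\sum_j\operatorname{expit}(a+bx_j),$$

and define $H_b$ on $[0,n]$ by

$$H_b\{M_b(a)\}=\partial_bB(a,b),\qquad H_b(0)=H_b(n)=0. \tag{3}$$

Thus $H_b(s)$ is the expected contrast in a cluster whose expected total is $s$. The fixed effect maximum likelihood estimator $\hat\beta_F$ is the value of $b$ at which the sample averages of $U$ and $H_b(S)$ agree.

## 4 Bias in the Presence of Misspecification

### 4.1 True Model

We assume that the outcomes are independent given the exposures and a real-valued cluster effect $A$, with

$$P(Y_j=1\mid A,x)=\operatorname{expit}(A+\beta x_j). \tag{4}$$

The distribution $G$ of $A$ is arbitrary. We make no assumptions about its moments, smoothness or symmetry. With a common design, a maximizer of (2) always exists (Appendix A.1).

### 4.2 Asymptotic Bias

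Table 1 summarizes the results, all of which are proved in the Appendix. Changing the sign of the exposure changes the sign of the slope, so we state the bounds for $\beta>0$.

**Table 1.** Guarantees that hold for every distribution of the cluster effects.

| Setting | Toward the null | Away from the null |
|---|---|---|
| Common design, $\beta\to0$ | $\beta_M/\beta\ge\frac{2(n-1)}{3n-2}-o(1)$ | $\beta_M/\beta\le\frac{n+1}{n-1}+o(1)$ |
| Common design, $n\to\infty$ | Worst-case bias $\{1+o(1)\}\kappa(\beta)/\log n$, with $\kappa$ in (6) | Bias at most $C\beta/n$ |
| Different designs, with confounding | Correct sign, but $\beta_M/\beta$ can approach $0$ | No bound |

#### 4.2.1 Direction of the Effect

The first result does not require a common design. Cluster sizes and exposures may be random and may depend on $A$ in any way. We assume that they are bounded and that the exposure varies within a cluster with positive probability.

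**Result 1.** *Replace the normal distributions in (2) by any family of intercept distributions. The family may depend on the cluster's exposures, but its parameters must be separate from $b$. At any maximizer with finite expected log-likelihood, $\beta_M$ has the same sign as $\beta$. In particular, $\beta_M=0$ if and only if $\beta=0$.*

This includes the between-within model and extends the null consistency found in [1].

#### 4.2.2 Small Effects

**Result 2.** *For every $n\ge2$, every common design satisfying (1), every $G$ and every $\beta>0$,*

$$e^{2\beta_M}-1\ge\frac{2(n-1)}{3n-2}\,e^{-2\beta}(1-e^{-2\beta}),\qquad 1-e^{-2\beta_M}\le\frac{n+1}{n-1}\,(e^{2\beta}-1).$$

*Consequently, as $\beta\to0$, uniformly in $n$, the design and $G$,*

$$\{1-O(\beta)\}\frac{2(n-1)}{3n-2}\le\frac{\beta_M}{\beta}\le\{1+O(\beta)\}\frac{n+1}{n-1}. \tag{5}$$

#### 4.2.3 Large Clusters

Let $K(b)=\log(n^{-1}\sum_je^{bx_j})$ be the cumulant generating function of the exposure values, and put

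$$\kappa(\beta)=\frac{K'(\beta)-K'(-\beta)}{2\min\{K''(\beta),K''(-\beta)\}}. \tag{6}$$

**Result 3.** *Fix $\bar\beta>0$ and $v_0>0$. There are constants $C$ and $n_0$ such that the following statements hold uniformly over $0<\beta\le\bar\beta$ and common designs satisfying (1) with $v\ge v_0$.*

*(a) For $n\ge n_0$ and every $G$, $\beta_M-\beta\le C\beta/n$.*

*(b) As $n\to\infty$,*

$$\sup_G(\beta-\beta_M)=\{1+o(1)\}\frac{\kappa(\beta)}{\log n}. \tag{7}$$

*(c) In any sample with such a design and $n\ge n_0$, if $\hat\beta_M$ exists and $0<\hat\beta_F\le\bar\beta$, then*

$$-\{1+o(1)\}\frac{\kappa(\hat\beta_F)}{\log n}\le\hat\beta_M-\hat\beta_F\le\frac{C\hat\beta_F}{n}.$$

*The $o(1)$ term does not depend on the data or on the number of clusters.*

For small effects, $\kappa(\beta)\approx\beta$, so the worst relative bias is about $1/\log n$. For a balanced binary exposure coded as $\pm1$, we have $K(b)=\log\cosh b$. The log odds ratio is $\theta=2\beta$, and (7) gives the worst-case bias $\sinh(\theta)/\log n$ on that scale.

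The value in (7) is attained asymptotically by the distributions

$$G_t=\tfrac12\delta_{-t}+\tfrac12\delta_{2t},\qquad t\to\infty, \tag{8}$$

or by their mirror images. Here $\delta_a$ denotes a point mass at $a$. These distributions also give an explicit ratio at each cluster size. Fix $n$ and the design, and let $\beta_\infty$ be any limit point of $\beta_M$ under (8). Then

$$\lim_{\beta\downarrow0}\frac{\beta_\infty}{\beta}=\rho_n=\frac{n+1}{n-1+n/h_{n-1}},\qquad h_{n-1}=\sum_{k=1}^{n-1}\frac1k. \tag{9}$$

#### 4.2.4 Clusters with Different Designs

**Result 4.** *Fix $n\ge2$ and $\beta>0$. If the design may differ between clusters and depend on $A$, then $\beta_M/\beta$ can be arbitrarily close to zero or arbitrarily large. This occurs even when all clusters have the same mean exposure, so it also applies to the between-within model.*

## 5 Numerical Illustration

Table 2 evaluates (5) and (9) directly. The middle column shows how slowly the bias disappears. Two-point distributions attenuate a small effect by about 12% in clusters of size 10, and again by about 12% in clusters of size 1000. Over the same range, the bound on overestimation falls from 22% to 0.2%.

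**Table 2.** Ratio of the fitted to the true slope for small effects under a common design.

| $n$ | Lower bound for all $G$ | Two-point limit $\rho_n$ | Upper bound for all $G$ |
|---|---|---|---|
| 2 | 0.500 | 1.000 | 3.000 |
| 4 | 0.600 | 0.965 | 1.667 |
| 10 | 0.643 | 0.878 | 1.222 |
| 30 | 0.659 | 0.848 | 1.069 |
| 100 | 0.664 | 0.854 | 1.020 |
| 1000 | 0.666 | 0.884 | 1.002 |

## 6 Discussion

Our results support part of each position in the debate on misspecification. With a common design, no distribution of the cluster effects can reverse a within-cluster effect. The bias also vanishes uniformly over all distributions as clusters grow. However, it vanishes only logarithmically, and its leading constant increases quickly with the effect size. An expansion of order $1/n$ at a fixed distribution is therefore not a guide to the worst case.

Earlier work connected consistency to the fit of the cluster totals [7, 8]. Our bounds quantify how poor that fit can be when only a mean and a variance are estimated. The least favorable distributions are extreme: many clusters have no events, many have only events, and a typical discordant cluster has a single exceptional outcome. When data resemble this pattern, conditional logistic regression is preferable, because it does not depend on $G$.

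Some questions remain open. The constant in (7) is sharp as $n\to\infty$, but we have not found the exact worst case at a fixed $n$, and the bounds in (5) are loose for very small clusters. We considered one exposure and the logit link. Our bounds on magnitude require a common design, and Result 4 shows that this requirement cannot simply be removed.

In summary, we determined the leading term of the worst-case bias of the normal logistic mixed model for a within-cluster exposure with a common design. We also showed that the direction of the effect is protected under arbitrary cluster-level confounding.

## Appendix: Derivation of the Bias Bounds

We use integration by parts as in Stein [15], together with two classical facts.

- By Chebyshev's association inequality, a nondecreasing and a nonincreasing function of the same random variable have nonpositive covariance.
- If the ratio of two densities is nondecreasing, the distribution in the numerator is stochastically larger.

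### A.1 Existence and Result 1

Under (4) with a common design, every outcome pattern has positive probability. To prove existence, it suffices to show that some fitted pattern probability tends to zero when the parameters diverge.

Choose $j,k$ with $x_j>x_k$. Interchanging these two outcomes shows that a pattern with $Y_j=0$ and $Y_k=1$ has fitted probability at most $e^{-b(x_j-x_k)}$. This handles $b\to\infty$, and the reversed pattern handles $b\to-\infty$, uniformly in $(\mu,\tau)$. If $b$ is bounded and $|\mu|+\tau\to\infty$, every discordant pattern has fitted probability tending to zero. Hence $\ell$ has compact upper level sets and attains its maximum.

For Result 1, hold the fitted intercept distributions fixed and write the criterion as $b\,EU+r(b)$. The function $B(a,\cdot)$ is convex. Its derivative at zero is $\operatorname{expit}(a)\sum_jx_j=0$, and its second derivative is at most $\sum_jx_j^2/4$. Therefore

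$$0\le B(a,b)-B(a,0)\le\frac{b^2}{8}\sum_jx_j^2.$$

The first inequality is strict if $b\ne0$ and the exposure varies. It follows that, for some constant $C$,

$$r(0)-Cb^2\le r(b)<r(0)\qquad(b\ne0).$$

If $EU=0$, the only maximizer is $b=0$. If $EU>0$, every $b<0$ is worse than $b=0$, while small positive values are better. The case $EU<0$ is symmetric. So $\beta_M$ has the sign of $EU$. This argument also applies to sample averages.

Finally, $E(U\mid A,x)=\partial_bB(A,\beta)$ has the sign of $\beta$ whenever the exposure varies. This proves Result 1. ∎

### A.2 Properties of $H_b$

In Sections A.2–A.6 the design is common and $b\ge0$. Put

$$p_j=\operatorname{expit}(a+bx_j),\quad w_j=p_j(1-p_j),\quad V_b(a)=\sum_jw_j,\quad f_b(a)=\frac{\sum_jw_jx_j}{V_b(a)},$$

and let $\Psi(s)=s(n-s)/n$. Write $s=M_b(a)$ and $\bar p=s/n$.

The logit of $\bar p$ lies in $[a-b,a+b]$, and $\log\{p(1-p)\}$ is 1-Lipschitz as a function of the logit of $p$. This and the concavity of $p(1-p)$ give

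$$e^{-2b}\le\frac{w_j}{\bar p(1-\bar p)}\le e^{2b},\qquad e^{-2b}\Psi(s)\le V_b(a)\le\Psi(s). \tag{A1}$$

Implicit differentiation of (3) gives

$$H_b'(s)=f_b(a),\qquad \partial_bH_b(s)=\sum_jw_j\{x_j-f_b(a)\}^2=\min_y\sum_jw_j(x_j-y)^2. \tag{A2}$$

By (A1), $\partial_bH_b(s)$ lies between $e^{-2b}v\Psi(s)$ and $e^{2b}v\Psi(s)$. In particular, $H_b(s)$ is nondecreasing in $b$. Since $H_0=0$, integration gives

$$\frac{1-e^{-2b}}2\,v\Psi(s)\le H_b(s)\le\frac{e^{2b}-1}2\,v\Psi(s). \tag{A3}$$

A further differentiation yields

$$f_b'(a)=-\frac1{V_b(a)^2}\sum_{j,k}w_jw_k(x_j-x_k)(p_j-p_k).$$

Each product $(x_j-x_k)(p_j-p_k)$ lies between $0$ and $4be^{2b}\bar p(1-\bar p)$. Because $H_b''=f_b'/V_b$, we obtain

$$-\frac{4be^{4b}}n\le H_b''(s)\le0. \tag{A4}$$

For the next three estimates, suppose that $b\le2\bar\beta$ and $v\ge v_0$. From here on, $c$ and $C$ denote positive constants depending only on $\bar\beta$ and $v_0$. Their values may change between occurrences.

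First, $\bar p(1-\bar p)$ is bounded above and below by constant multiples of $e^{-|a|}$. Thus

$$|f_b'(a)|\le Cbe^{-|a|},\qquad \Psi\{M_b(a)\}\ge cne^{-|a|}. \tag{A5}$$

Second, $f_b$ decreases from $K'(b)$ at $-\infty$ to $K'(-b)$ at $+\infty$. Define

$$\Delta(b)=K'(b)-K'(-b),\qquad k(b)=\min\{K''(b),K''(-b)\}.$$

On $[-2\bar\beta,2\bar\beta]$ we have $c\le K''\le1$ and $|K'''|\le2$. Hence $cb\le\Delta(b)\le2b$.

Third, as $n\to\infty$, uniformly in $b$ and the design,

$$\partial_bH_b(s)\ge\{1-o(1)\}k(b)\qquad(1\le s\le n-1). \tag{A6}$$

To see this, suppose first that $s\le\sqrt n$. Then every $p_j$ is $O(n^{-1/2})$, so

$$w_j=\{1+o(1)\}\frac{s\,e^{bx_j}}{\sum_le^{bx_l}}.$$

By (A2), $\partial_bH_b(s)=\{1+o(1)\}sK''(b)$. If $n-s\le\sqrt n$, the same argument gives $\{1+o(1)\}(n-s)K''(-b)$. For the remaining $s$, we have $\partial_bH_b(s)\ge c\Psi(s)\ge c\sqrt n/2$, which eventually exceeds $k(b)$.

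### A.3 Likelihood Equations and a Covariance Inequality

Let $(b,\mu,\tau)$ maximize (2), with $b>0$. Draw $S$ from its true distribution. Given $S$, draw $Z$ from the *fitted* posterior distribution of the intercept. For $\tau>0$, its density given $S=s$ is proportional to

$$\exp\{sa-B(a,b)-(a-\mu)^2/(2\tau^2)\}. \tag{A7}$$

For $\tau=0$, set $Z=\mu$. Write

$$M=M_b(Z),\qquad V=V_b(Z),\qquad R=S-M,$$

$$W=E\Psi(M),\qquad D=E\Psi(S),\qquad \pi=P(0<S<n).$$

Since $\Psi(s)\ge(n-1)/n$ for $1\le s\le n-1$, we have $\pi\le nD/(n-1)\le2D$.

The derivatives of $\ell$ in $b$, $\mu$ and $\tau^2$ are $EU-EH_b(M)$, $ER$ and $E(R^2-V)/2$. The last is zero if $\tau>0$ and nonpositive if $\tau=0$. For $\tau>0$, the derivative in $\tau$ can also be written as $E\{(Z-\mu)R\}/\tau$. In both cases, therefore,

$$EU=EH_b(M),\qquad ER=E(ZR)=0,\qquad ER^2\le EV\le W. \tag{A8}$$

Moreover, $ER^2=EV$ when $\tau>0$.

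**Lemma.** *For every nonincreasing Lipschitz function $\varphi$,*

$$E\{\varphi(Z)R\}\le E\big[\,|\varphi'(Z)|\,1\{0<S<n\}\big]. \tag{A9}$$

*When $\tau=0$, the left side is zero.*

*Proof.* The case $\tau=0$ follows from $ER=0$. Let $\tau>0$. Integration by parts in (A7) gives

$$E\{\varphi(Z)R\mid S=s\}=\tau^{-2}E\{\varphi(Z)(Z-\mu)\mid S=s\}-E\{\varphi'(Z)\mid S=s\}. \tag{A10}$$

Taking $\varphi=1$ shows that

$$r_s:=E(R\mid S=s)=\tau^{-2}E(Z-\mu\mid S=s).$$

The densities (A7) have a monotone likelihood ratio in $s$, so $r_s$ is nondecreasing.

For $0<s<n$, put $\varphi_s=E\{\varphi(Z)\mid S=s\}$. Chebyshev's inequality applied to (A10) gives

$$E\{\varphi(Z)R\mid S=s\}\le\varphi_sr_s+E\{|\varphi'(Z)|\mid S=s\}.$$

For the two remaining totals, define

$$\varphi_0=\frac{E\{\varphi(Z)M\mid S=0\}}{E(M\mid S=0)},\qquad \varphi_n=\frac{E\{\varphi(Z)(n-M)\mid S=n\}}{E(n-M\mid S=n)}.$$

Then $E\{\varphi(Z)R\mid S=s\}=\varphi_sr_s$ holds exactly for $s=0$ and $s=n$.

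The numbers $\varphi_0,\dots,\varphi_n$ are the means of $\varphi$ under $n+1$ densities. Up to constant factors, the successive ratios of these densities are

$$\frac{e^a}{M_b(a)},\quad e^a,\ \dots,\ e^a,\quad e^a\{n-M_b(a)\}.$$

All of these ratios are increasing, because

$$e^{-a}M_b(a)=\sum_j\frac{e^{bx_j}}{1+e^{a+bx_j}},\qquad e^a\{n-M_b(a)\}=\sum_j\frac{1}{e^{-a}+e^{bx_j}}.$$

Hence $\varphi_s$ is nonincreasing in $s$. A second application of Chebyshev's inequality gives

$$E(\varphi_Sr_S)\le E(\varphi_S)\,ER=0.$$

Averaging the conditional bounds over $S$ proves (A9). ∎

### A.4 Result 2

By Result 1, $b=\beta_M>0$. Expanding the quadratic $\Psi$ around $M$ and using $ER=0$, we find

$$D=W-\frac2nE(MR)-\frac1nER^2. \tag{A11}$$

If $\tau=0$, this gives $D\le W$. If $\tau>0$, the Lemma with $\varphi=-M_b$ gives $-E(MR)\le EV$, and also $ER^2=EV\le W$. In both cases, $D\le(1+1/n)W$.

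In the other direction, $V_b\le n/4$. So the function $\varphi(a)=2M_b(a)/n-a/2$ has derivative in $[-1/2,0]$. The Lemma and $E(ZR)=0$ give $2E(MR)/n\le\pi/2$. By (A11),

$$\frac{n-1}n\,W\le D+\frac\pi2\le\frac{3n-2}{2(n-1)}\,D.$$

We have proved

$$\frac{2(n-1)}{3n-2}\le\frac{nD}{(n-1)W}\le\frac{n+1}{n-1}. \tag{A12}$$

In particular, $W\le4D$ and $D\le3W/2$.

Now let $W_0=E\Psi\{M_\beta(A)\}$. Given $A$, the total $S$ has mean $M_\beta(A)$ and variance $V_\beta(A)$. Thus $D=W_0-EV_\beta(A)/n$. Using (A1) and $(n-e^{-2\beta})/(n-1)\le e^{2\beta}$, we obtain

$$e^{-2\beta}\frac{nD}{n-1}\le W_0\le\frac{nD}{n-1}. \tag{A13}$$

The true model and (A8) give

$$EH_\beta\{M_\beta(A)\}=EU=EH_b(M).$$

Applying (A3) to both sides yields

$$(e^{2b}-1)W\ge(1-e^{-2\beta})W_0,\qquad (1-e^{-2b})W\le(e^{2\beta}-1)W_0.$$

Together with (A12) and (A13), these are the two inequalities of Result 2. Expansion at $\beta=0$ gives (5). ∎

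### A.5 Upper Bounds in Result 3

We use the true model only through the following comparison. By (A4), a Taylor expansion conditional on $A$, and $EV_\beta(A)\le W_0\le2D$,

$$0\le EU-EH_\beta(S)\le C\beta D/n. \tag{A14}$$

**Bias away from the null.** Suppose that $b=\beta_M>\beta$. We do not yet know that $b$ is bounded.

By (A4), the function $\varphi(a)=H_\beta'\{M_b(a)\}$ is nonincreasing and satisfies $|\varphi'|\le C\beta V_b/n$. Concavity of $H_\beta$ and the Lemma give

$$EH_\beta(S)\le EH_\beta(M)+E\{\varphi(Z)R\}\le EH_\beta(M)+C\beta W/n.$$

By (A14) and $D\le3W/2$, it follows that

$$EU\le EH_\beta(M)+C\beta W/n.$$

Let $b_1=\min(b,2\beta)$. From (A8), (A2) and (A1),

$$EU=EH_b(M)\ge EH_{b_1}(M)\ge EH_\beta(M)+c(b_1-\beta)W.$$

Hence $b_1-\beta\le C\beta/n$. For $n\ge n_0$, this forces $b_1<2\beta$, so $b_1=b$. This proves (a).

**Bias toward the null.** Suppose that $0<b<\beta$. By (A14), (A8) and (A4),

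$$E\{H_\beta(S)-H_b(S)\}\le E\{H_b(M)-H_b(S)\}\le-E\{f_b(Z)R\}+CbW/n. \tag{A15}$$

Put $L=\log n-3\log\log n$ and $\chi(a)=\max\{-L,\min(a,L)\}$. Define $g$ by

$$-f_b(a)=-\frac{K'(b)+K'(-b)}2+\frac{\Delta(b)}{2L}\chi(a)+g(a).$$

Then $g(\pm\infty)=0$ and $|g|\le Cb$. By (A5), $|g(a)|\le Cbe^{-|a|}$ when $|a|\ge L$. Using (A5) again, we have for all $a$

$$g(a)^2\le Cb^2e^{L-|a|}\le\frac{Cb^2\,\Psi\{M_b(a)\}}{(\log n)^3}.$$

The Cauchy–Schwarz inequality and $ER^2\le W$ therefore give

$$|E\{g(Z)R\}|\le CbW(\log n)^{-3/2}.$$

The function $\chi(a)-a$ is nonincreasing and 1-Lipschitz. Since $E(ZR)=0$, the Lemma gives $E\{\chi(Z)R\}\le\pi$. The constant term in $-f_b$ contributes nothing, because $ER=0$.

Substitute these bounds into (A15), and use $\Delta(b)\le\Delta(\beta)$ and $W\le4D$. We obtain

$$\int_b^\beta E\,\partial_uH_u(S)\,du\le\frac{\Delta(\beta)\pi}{2L}+\frac{C\beta D}{(\log n)^{3/2}}. \tag{A16}$$

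The integrand is at least $cD$, and $\pi\le2D$. Thus $\beta-b\le C\beta/\log n$, and so $k(u)=\{1+o(1)\}k(\beta)$ throughout $[b,\beta]$. By (A6), the left side of (A16) is then at least

$$(\beta-b)\max\big[\{1-o(1)\}k(\beta)\pi,\ cD\big].$$

Divide (A16) by this maximum to get

$$\beta-b\le\{1+o(1)\}\frac{\Delta(\beta)}{2k(\beta)\log n}+\frac{C\beta}{(\log n)^{3/2}}.$$

Since $\kappa(\beta)=\Delta(\beta)/\{2k(\beta)\}\ge c\beta$, this proves the upper bound in (7).

**Sample version.** Section A.3 and inequality (A12) hold for any distribution of $(S,U)$, including the empirical one, whenever a maximizer with $b>0$ exists. With $\beta=\hat\beta_F$, the middle term of (A14) is zero for the empirical distribution. Also $EU=EH_{\hat\beta_F}(S)>0$, so $\hat\beta_M>0$ by Section A.1. Both arguments above therefore apply and prove (c). ∎

### A.6 Two-Point Distributions

Fix $n$, the design and $\beta>0$. Assume either that $n\ge n_0$ or that $\beta$ is small. Result 3(a) or Result 2 then bounds $\beta_M$ uniformly in $G$.

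Take $G=G_t$ from (8), and let $t\to\infty$. Write $q_s=P(S=s)$ and $\varepsilon=q_1$. Then $q_0$ and $q_n$ tend to $1/2$, $\varepsilon$ is of order $e^{-t}$, and $q_s=o(\varepsilon)$ for $2\le s\le n-1$. Since $E(U\mid S=1)=K'(\beta)$,

$$EU=\varepsilon K'(\beta)+o(\varepsilon). \tag{A17}$$

**The fitted distribution becomes flat.** At the parameter value $(b,\mu,\tau)=(0,0,1/\varepsilon)$, each discordant pattern has fitted probability of order $\varepsilon$. The criterion $\ell$ at this value therefore tends to $-\log2$.

Let $P_0$ and $P_n$ be the fitted probabilities of $S=0$ and $S=n$ at a maximizer. We have

$$-\log2-o(1)\le\ell\le q_0\log P_0+q_n\log P_n,\qquad P_0+P_n\le1.$$

Hence $P_0,P_n\to1/2$. Because $b$ is bounded, this forces $\tau\to\infty$ and then $\mu/\tau\to0$.

Let $\eta$ be the fitted normal density at zero. The fitted density divided by $\eta$ is uniformly bounded and tends to one pointwise. Pass to a subsequence along which the slope converges, and write $b$ for its limit. Put

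$$Q_s(a)=e^{sa-B(a,b)},\qquad I(b)=\int\{1-Q_0(a)-Q_n(a)\}\,da.$$

**Limits of the likelihood equations.** Dominated convergence applies in (A8). After multiplication by $e^{sa-B}$, each of the two integrands below is bounded by a constant times $(1+|a|)e^{-|a|}$.

Consider first $E(ZR)=0$, and note that $\{s-M_b(a)\}Q_s=Q_s'$. By integration by parts, the total $S=1$ contributes $-\varepsilon\{1+o(1)\}$. The totals $0$ and $n$ together contribute

$$\eta\left\{\int a\,(Q_0+Q_n)'(a)\,da+o(1)\right\}=\eta\{I(b)+o(1)\}.$$

The other totals contribute $o(\varepsilon)$. Therefore $\eta/\varepsilon\to1/I(b)$.

Now divide the equation $EU=EH_b(M)$ by $\varepsilon$ and use (A17). This gives

$$K'(\beta)=\frac{\int H_b(M_b)\,Q_1\,da}{\int Q_1\,da}+\frac1{I(b)}\int H_b(M_b)\,(Q_0+Q_n)\,da. \tag{A18}$$

At $b=0$, the substitution $p=\operatorname{expit}(a)$ gives

$$I(0)=\sum_{s=1}^{n-1}\frac n{s(n-s)}=2h_{n-1}.$$

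For $b>0$, each of $Q_0$ and $Q_n$ lies between the translates by $\pm b$ of its version at slope zero. Thus $|I(b)-2h_{n-1}|\le2b$.

**Large clusters.** Here $b\le2\beta$. By (A4),

$$H_b(s)=K'(b)s+O(bs^2/n),\qquad H_b(s)=-K'(-b)(n-s)+O\{b(n-s)^2/n\}.$$

Integration by parts gives

$$\int M_bQ_0\,da=1,\qquad \int M_b^2Q_0\,da=\int V_bQ_0\,da\le1.$$

The same relations hold with $(M_b,Q_0)$ replaced by $(n-M_b,Q_n)$. Under the density proportional to $Q_1$, it likewise gives $EM_b=1$ and $E(M_b-1)^2=EV_b\le1$. Equation (A18) becomes

$$K'(\beta)-K'(b)=\frac{\Delta(b)}{2\log n+O(1)}+O(b/n).$$

This first implies $|\beta-b|\le C\beta/\log n$, and then

$$\beta-b=\{1+o(1)\}\frac{\Delta(\beta)}{2K''(\beta)\log n}.$$

The transformation $(Y,A,x)\mapsto(1-Y,-A,-x)$ preserves the slope and replaces $K(b)$ by $K(-b)$. The mirror image of $G_t$ therefore gives the same formula with $K''(-\beta)$ in the denominator. Choosing the larger of the two biases proves the lower bound in (7) and completes Result 3. ∎

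**Small effects.** Fix $n$ and let $\beta\downarrow0$. Result 2 gives $b=O(\beta)$. Also, $K'(\beta)\sim v\beta$, and (A3) gives $H_b\sim bv\Psi$ uniformly. At slope zero, elementary beta integrals give

$$\frac{\int\Psi(M_0)Q_1\,da}{\int Q_1\,da}=\frac{n-1}{n+1},\qquad \int\Psi(M_0)(Q_0+Q_n)\,da=\frac{2n}{n+1}.$$

It follows from (A18) that

$$\frac\beta b\longrightarrow\frac{n-1+n/h_{n-1}}{n+1},$$

which is (9). ∎

### A.7 Result 4

With probability $1-\varepsilon$, let a cluster have all exposures equal to zero and $A=a_1$. With probability $\varepsilon$, let it have a fixed design satisfying (1) and $A=a_2$. Every cluster has mean exposure zero. The criterion has the form

$$(1-\varepsilon)\ell_1(\mu,\tau)+\varepsilon\ell_2(b,\mu,\tau),\qquad \ell_2\le0.$$

A mixture of binomial distributions with $n\ge2$ is binomial only if the mixing distribution is degenerate, as a comparison of variances shows. Hence $\ell_1$ is uniquely maximized at $(a_1,0)$. It has compact upper level sets, so the fitted $(\mu,\tau)$ tends to $(a_1,0)$ as $\varepsilon\to0$.

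The fitted slope maximizes $\ell_2$ at the fitted $(\mu,\tau)$, and it stays bounded by the argument in Section A.1. It therefore tends to the unique maximizer of the strictly concave function $\ell_2(\cdot,a_1,0)$. This maximizer solves

$$\partial_bB(a_1,b)=\partial_bB(a_2,\beta).$$

Now $\partial_bB(a,b)\to0$ as $|a|\to\infty$, uniformly over bounded $b$. The solution thus tends to zero if $|a_2|\to\infty$ with $a_1$ fixed. It tends to infinity if $|a_1|\to\infty$ with $a_2$ fixed. ∎
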